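# Sharp regularity and singular solutions for $W^{s,p}$-harmonic maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study sphere-valued critical points of the Gagliardo energy
$$\iint \frac{|u(x)-u(y)|^p}{|x-y|^{n+sp}}\,dx\,dy,\qquad 0<s<1,\quad p>2.$$
In the conformal case $sp=n$ these maps are known to be Hölder continuous with an unspecified exponent, and their higher regularity has remained open. We show that higher regularity fails. If $n\ge2$ and $sp<p-2$, no Hölder exponent above $\gamma_*=sp/(p-2)<1$ is valid, whatever the dimension of the target sphere. For the circle this is optimal: every continuous solution belongs to $C^{\gamma_*}_{\rm loc}$. When $p>3sp+4$ we also construct, in every dimension, energy minimizers which are not Lipschitz. The same method shows that $\gamma_*$ is the optimal exponent for entire solutions of the Allen–Cahn equation driven by the fractional $p$-Laplacian.

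## 1. Introduction

Let $n\ge1$, $0<s<1$, $p>2$ and $K(z)=|z|^{-n-sp}$. For an open set $\Omega\subset\mathbb R^n$ and a measurable map $u:\mathbb R^n\to\mathbb S^m$, consider the energy
$$\mathcal E(u;\Omega)=\frac1{2p}\iint_{\mathbb R^{2n}\setminus(\Omega^c\times\Omega^c)}|u(x)-u(y)|^pK(x-y)\,dx\,dy .$$
Its critical points are the *$W^{s,p}$-harmonic maps* (Definition 3.1). For $sp=n$ the energy is conformally invariant, and it is the nonlocal counterpart of the energy of $n$-harmonic maps.

In the conformal case Schikorra [16] proved that critical points with values in spheres are Hölder continuous; see also [13]. Mazowiecka and Schikorra [14] proved Hölder continuity of minimizers for general targets. These arguments give a small exponent, and leave open the following questions:

> *What is the best Hölder exponent of a continuous $W^{s,p}$-harmonic map?*
> *Is such a map Lipschitz, at least when it minimizes the energy?*

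**The quadratic and the local cases.** Both suggest a positive answer to the second question. For $p=2$, fractional harmonic maps into spheres are smooth away from their singular set [15]. Minimizers of $\int|\nabla u|^p$ are $C^{1,\alpha}$ away from theirs [9].

**The nonlinear nonlocal case.** Here the answer is negative. It is governed by the exponent
$$\gamma_*=\frac{sp}{p-2}.$$
If $u$ is Hölder continuous with an exponent larger than $\gamma_*$, the linearized kernel $|u(x)-u(y)|^{p-2}K(x-y)$ is integrable. The equation then behaves like the $0$-order $p$-Laplacian studied by Bonforte and Salort [6], which has no mechanism to improve regularity in space. We show that the geometry of the target can then create singularities, even when the exterior datum is smooth.

### 1.1. Precise statement of the main results

We begin with the positive result.

**Theorem 1.1 (Hölder regularity).** *Let $n\ge1$ and let $u:\mathbb R^n\to\mathbb S^1$ be $W^{s,p}$-harmonic and continuous in $\Omega$. Then $u\in C^\gamma_{\rm loc}(\Omega)$ for every $\gamma\in(0,1)$ with $\gamma\le\gamma_*$. In particular, $u\in C^{\gamma_*}_{\rm loc}(\Omega)$ when $sp<p-2$.*

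*Proof.* See Theorem 4.1 and the end of Section 4. ∎

When $sp>p-2$ the map is in fact locally Lipschitz (Corollary 7.1). Our main result is that Theorem 1.1 cannot be improved when $sp<p-2$.

**Theorem 1.2 (Sharpness).** *Let $n\ge2$, $m\ge1$, $sp<p-2$ and $\gamma_*<\gamma\le1$. There is a map $u:\mathbb R^n\to\mathbb S^1\subset\mathbb S^m$ such that:*

*(a) $u-1\in W^{s,p}(\mathbb R^n)$, and $u$ agrees with a smooth map outside $B_1$;*

*(b) $u$ is $W^{s,p}$-harmonic in $B_1$ as a map into $\mathbb S^m$, and $u\in C^{\gamma_*}_{\rm loc}(B_1)$;*

*(c) $u$ is not of class $C^{0,\gamma}$ in any neighbourhood of the origin.*

*Proof.* See Section 5.3. ∎

These maps minimize the energy only within a symmetry class. The next result shows that true minimizers can be singular too, also in dimension one.

**Theorem 1.3 (Singular minimizers).** *Let $n\ge1$ and let $q\ge3$ be an odd integer with $q(sp+1)<p-1$. There is a map $u:\mathbb R^n\to\mathbb S^1$, continuous in $B_1$, which is the unique minimizer of $\mathcal E(\cdot\,;B_1)$ among the $\mathbb S^1$-valued maps equal to $u$ outside $B_1$, and which satisfies*
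$$c|x_1|^{1/q}\le|u(x)-u(0)|\le C|x_1|^{1/q}\qquad\text{in }B_1 .$$

*Proof.* See Section 6. ∎

The mechanism behind Theorem 1.2 needs no exterior datum, as the following scalar statement shows.

**Theorem 1.4 (Allen–Cahn equation).** *Let $n\ge2$, $sp<p-2$ and $\gamma_*<\gamma\le1$. Every solution of*
$$(-\Delta_p)^s\theta=\theta-\theta^3\quad\text{in }\mathbb R^n,\qquad|\theta|\le1,$$
*belongs to $C^{\gamma_*}(\mathbb R^n)$. There is one which is not of class $C^{0,\gamma}$ in any neighbourhood of the origin.*

*Proof.* See Section 7.1. ∎

**Remark 1.5 (The conformal case, and what remains open).** Let $sp=n$.

(i) Theorem 1.2 applies for $n\ge2$ and all $s<n/(n+2)$, with $\gamma_*=ns/(n-2s)$.

(ii) Theorem 1.3 gives non-Lipschitz minimizers for $s<n/(3n+4)$. Together with Theorem 1.1, it shows that the best exponent for continuous circle-valued minimizers is comparable to $s$ as $s\to0$.

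(iii) We do not determine the exact exponent for minimizers, nor for $n=1$. For $\mathbb S^m$ with $m\ge2$ we prove only that it is at most $\gamma_*$.

### 1.2. Related results, novelties and main ideas of the proofs

For the scalar equation $(-\Delta_p)^s\theta=0$, explicit Hölder exponents were obtained in [7] and improved in [5] to every number below $\min\{1,\gamma_*\}$. Lipschitz estimates are due to Biswas and Topp [4] and to Biswas and Sen [3], who also treat Hölder right-hand sides. Giovagnoli, Jesus and Silvestre [8] proved $C^{1,\alpha}$ regularity for $sp>p-2$, and observed that the linearized operator has order zero otherwise. Our examples have a nonzero right-hand side and say nothing about the homogeneous scalar equation.

For maps, the most recent estimates we know are those of Kim, Nowak and Sire [11], whose higher regularity statements concern $p=2$. To our knowledge, no continuous non-Lipschitz $W^{s,p}$-harmonic map was known.

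**Absorption against a linear term.** The idea we take from [6] is the following. There, the Bénilan–Crandall estimate turns the evolution equation into a stationary inequality whose right-hand side is linear in the solution. An elementary pointwise inequality then extracts from the nonlocal operator an absorption term of degree $p-1$. For $p>2$ this term beats the linear one, and no Sobolev inequality is needed.

The phase of a circle-valued map solves a stationary equation of the same kind, $\mathcal L\theta\approx\lambda\theta$. The constant $\lambda$ is positive when the map is nearly antipodal far away. We impose that $\theta$ changes sign under a rotation of angle $\pi/k$, which multiplies the absorption by $k^{sp}$ (Lemma 5.2).

If $\theta$ were more regular than $C^{\gamma_*}$, the linearized kernel would have finite mass at the origin. Minimality in the symmetry class forces this mass to be at least $\lambda$ (Lemma 5.3). The absorption forces it to be small, which is a contradiction.

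**Degenerate pointwise equations.** For $0$-order operators, the value of a solution at a point is determined by a scalar equation. For integrable kernels and $p=2$, Bates, Fife, Ren and Wang [1] used the loss of monotonicity of this equation to produce discontinuous layers. In Section 6 we choose the exterior datum so that the scalar equation is $\theta^q\approx x_1$. Minimality then follows from the sliding method [2].

**The regularity estimate.** Theorem 1.1 uses the Ishii–Lions method, introduced for this operator in [4, 3]. For the fractional $p$-Laplacian itself, the exponents below $\gamma_*$ can be deduced from [3]. We need the endpoint, and a nonlinearity which is not a power.

### 1.3. Organization of the paper

Section 2 fixes the notation and Section 3 collects basic facts on solutions. Section 4 contains the Hölder estimate. The two constructions occupy Sections 5 and 6. Section 7 treats the Allen–Cahn equation and the range $sp>p-2$.

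## 2. Notations

- $B_r(x)$ is an open ball, $B_r=B_r(0)$, and $\mathbb S^1\subset\mathbb C$.
- In double integrals, $Dv=v(x)-v(y)$ and $K=K(x-y)$.
- $c$ and $C$ are positive constants which may change from line to line.
- $\alpha=\min\{1,p-2\}$.
- $\Phi(t)=\frac1p|2\sin(t/2)|^p$, so that $|e^{ia}-e^{ib}|^p=p\,\Phi(a-b)$. We have
$$\Phi'(t)=|2\sin\tfrac t2|^{p-2}\sin t,\qquad \Phi''(t)=|2\sin\tfrac t2|^{p-2}\big((p-2)\cos^2\tfrac t2+\cos t\big).$$

A function $\Psi$ is *admissible* if $\Psi(t)=\int_0^t|\tau|^{p-2}\psi(\tau)\,d\tau$, where $\psi$ is smooth, even, positive, and constant outside a compact set. In that case
$$c(a-b)^{p-1}\le\Psi(a)-\Psi(b)\le C(|a|+|b|)^{p-2}(a-b)\qquad\text{for }a\ge b,\tag{2.1}$$
$$|\Psi'(a)-\Psi'(b)|\le C|a-b|^\alpha(|a|+|b|)^{p-2-\alpha}\qquad\text{for }|a|,|b|\le2.\tag{2.2}$$
We write
$$\mathcal L\theta(x)=\mathrm{p.v.}\int_{\mathbb R^n}\Psi(\theta(x)-\theta(y))K(x-y)\,dy .$$
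Two choices of $\Psi$ will be used. The first is $\Psi(t)=|t|^{p-2}t$, for which $\mathcal L=(-\Delta_p)^s$. The second is a fixed admissible function $\Psi_\circ$ equal to $\Phi'$ on $[-1,1]$.

## 3. Properties of solutions

**Definition 3.1.** A measurable map $u:\mathbb R^n\to\mathbb S^m$ with $u\in W^{s,p}_{\rm loc}(\Omega)$ is *$W^{s,p}$-harmonic in $\Omega$* if
$$\iint|Du|^{p-2}Du\cdot D\phi\,K\,dx\,dy=0$$
for all bounded $\phi\in W^{s,p}(\mathbb R^n;\mathbb R^{m+1})$ with compact support in $\Omega$ and $\phi\cdot u=0$.

A function $\theta\in L^\infty(\mathbb R^n)\cap W^{s,p}_{\rm loc}(\Omega)$ is a *solution* in $\Omega$ of
$$\mathcal L\theta=f(x,\theta)\tag{E}$$
if $\frac12\iint\Psi(D\theta)D\xi\,K=\int f(x,\theta)\xi$ for all bounded $\xi\in W^{s,p}(\mathbb R^n)$ with compact support in $\Omega$.

A harmonic map into an equator $\mathbb S^1\subset\mathbb S^m$ is harmonic into $\mathbb S^m$, because the components of $\phi$ orthogonal to the plane of $\mathbb S^1$ do not contribute.

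If $f$ is continuous and $\theta\in C^\beta_{\rm loc}(\Omega)$ with $\beta(p-1)>sp$, then $\mathcal L\theta$ converges absolutely and is continuous in $\Omega$. Hence (E) holds at every point. This applies to $\beta=\gamma_*$ when $\gamma_*<1$.

**Lemma 3.2 (Equation of the phase).** *Let $u=e^{i(\theta+g)}$, where $|\theta|\le\frac12$, $\theta=0$ outside $B_2$, and $g$ is measurable and vanishes in $B_2$. Then $u$ is $W^{s,p}$-harmonic in $B_1$ if and only if $\theta$ solves* (E) *in $B_1$ with $\Psi=\Psi_\circ$ and*
$$f(x,t)=\int_{|y|>2}\big[\Phi'(t)-\Phi'(t-g(y))\big]K(x-y)\,dy .\tag{3.1}$$

*Proof.* The tangent fields are $\phi=iu\,\xi$ with $\xi$ real. For such a field,
$$|Du|^{p-2}Du\cdot D\phi=\Phi'(D(\theta+g))\,D\xi .$$
If $\xi$ is supported in $B_1$, the right-hand side equals $\Psi_\circ(D\theta)D\xi$, except when one variable is in $B_1$ and the other is outside $B_2$. The difference on those pairs gives (3.1). ∎

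The function (3.1) is bounded and Lipschitz on $B_1\times\mathbb R$, uniformly in $g$.

We use the following known result.

**Proposition 3.3 (Cozzi [10]).** *Let $\widetilde K(x,y)$ be measurable, symmetric and comparable to $K(x-y)$. Bounded weak solutions of*
$$\mathrm{p.v.}\int|D\theta|^{p-2}D\theta\,\widetilde K\,dy=F,\qquad F\in L^\infty,$$
*are locally Hölder continuous, with an exponent $\beta_0>0$ which depends only on the data.*

It applies to (E) when $f$ is bounded, with $\widetilde K=K\,\Psi(D\theta)/(|D\theta|^{p-2}D\theta)$.

The next lemma is a form of the standard passage from weak to viscosity solutions; compare [12].

**Lemma 3.4 (Touching).** *Let $\theta$ be a continuous solution of* (E) *in $\Omega$, with $f$ continuous, and let $B=B_{2\rho}(x_0)\Subset\Omega$. If $\varphi\in C^2(\overline B)$, $\theta\le\varphi$ in $B$ and $\theta(x_0)=\varphi(x_0)$, then*
$$\int_{|z|>\rho}\Psi(\theta(x_0)-\theta(x_0+z))K(z)\,dz\le f(x_0,\theta(x_0))+C\|\nabla\varphi\|_\infty^{p-2}\|\nabla^2\varphi\|_\infty\,\rho^{p-sp}.$$
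*The corresponding lower bound holds when $\varphi$ touches $\theta$ from below.*

*Proof.* Adding $\varepsilon|x-x_0|^2$ to $\varphi$, and letting $\varepsilon\to0$ at the end, we may assume that the contact is strict. Test (E) with $\xi=(\theta-\varphi+\tau)_+\mathbf 1_B$. This function is not zero, and its support shrinks to $x_0$ as $\tau\downarrow0$.

On the pairs with $|x-y|<\rho$, monotonicity gives $\Psi(D\theta)D\xi\ge\Psi(D\varphi)D\xi$. By (2.1) and the oddness of $\Psi$,
$$|\Psi(\varphi(x)-\varphi(x+z))+\Psi(\varphi(x)-\varphi(x-z))|\le C\|\nabla\varphi\|_\infty^{p-2}\|\nabla^2\varphi\|_\infty|z|^p .$$
So these pairs contribute at least $-C\|\nabla\varphi\|_\infty^{p-2}\|\nabla^2\varphi\|_\infty\rho^{p-sp}\int\xi$.

The other pairs contribute the integral of $\xi(x)$ against $\int_{|z|>\rho}\Psi(\theta(x)-\theta(x+z))K(z)\,dz$, which is continuous in $x$. Divide by $\int\xi$ and let $\tau\downarrow0$. ∎

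## 4. Hölder regularity of solutions

**Theorem 4.1.** *Let $\Psi$ be admissible and let $f$ be Lipschitz on $B_1\times[-1,1]$. Let $\theta$ solve* (E) *in $B_1$, with $|\theta|\le1$ in $\mathbb R^n$. If $\gamma\in(0,1)$ and $\gamma\le\gamma_*$, then*
$$[\theta]_{C^\gamma(B_{1/4})}\le C(n,s,p,\gamma,\Psi,\|f\|_{W^{1,\infty}}).$$

*Proof.* ∘ Step 1. *The extremal pair.* Fix $0<\beta<\min\{\beta_0,\gamma\}$. For $\varepsilon\in(0,1)$ set $\omega(r)=r^\gamma+\varepsilon r^\beta$. Then
$$\omega(\lambda r)\le\lambda^\gamma\omega(r)\quad\text{for }\lambda\ge1,\qquad\omega(\lambda r)\le\lambda^\beta\omega(r)\quad\text{for }\lambda\le1 .$$
Let $d(x)=\frac14-|x|^2$ and $\zeta=d^N$ with $N=1+\frac{sp+1}{p-2}$. Define
$$M=\sup\Big\{\zeta(x)\frac{|\theta(x)-\theta(y)|}{\omega(|x-y|)}:\ x\in B_{1/2},\ y\in B_1,\ y\ne x\Big\}.$$
It suffices to bound $M$ independently of $\varepsilon$. We shall fix small constants $\mu,\delta,\sigma$, in this order, and we may assume that $M$ is large in terms of them.

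Since $\beta<\beta_0$, the supremum is finite and is attained at a pair $(\bar x,\bar y)$ with $0<|\bar x-\bar y|\le\frac14$. Replacing $\theta$ by $-\theta$ if necessary, assume $\theta(\bar x)>\theta(\bar y)$. Put
$$h=\bar x-\bar y,\quad V=\theta(\bar x)-\theta(\bar y),\quad T=V^{p-1}|h|^{-sp},\quad d=d(\bar x),\quad\rho=\sigma d .$$
From $V=M\omega(|h|)/\zeta(\bar x)\le2$ we get $|h|\le2d/M\le\rho/4$ and $|h|\le V$.

For $|z|\le\rho$, let $w(z)=\zeta(\bar x)/\zeta(\bar x+z)$. For small $\sigma$ we have $w\le2$, $|\nabla w|\le C/d$ and $|\nabla^2w|\le C/d^2$. Set
$$\bar\omega(z)=\frac{\omega(|z|)}{\omega(|h|)},\qquad a(z)=\theta(\bar x)-\theta(\bar x+z),\qquad b(z)=\theta(\bar y)-\theta(\bar y+z).$$
Compare $(\bar x,\bar y)$ with the pairs $(\bar x+z,\bar y)$, $(\bar x,\bar y+z)$ and $(\bar x+z,\bar y+z)$. For $|z|\le\rho$ this gives
$$a\ge V\big(1-w(z)\bar\omega(h+z)\big),\qquad b\le V\big(\bar\omega(h-z)-1\big),\tag{4.1}$$
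$$a-b\ge V(1-w(z))\ge-CV|z|/d .\tag{4.2}$$
The definition of $M$ also gives $|a|+|b|\le3V\bar\omega(z)$.

∘ Step 2. *Use of the equation.* By (4.1), $\theta$ is touched from above at $\bar x$ and from below at $\bar y$. On balls of radius $|h|/2$, the touching functions have gradients bounded by $CV/|h|$ and Hessians bounded by $CV/|h|^2$. For $\delta\le\frac14$, Lemma 3.4 yields
$$\int_{|z|>\delta|h|}[\Psi(a)-\Psi(b)]K(z)\,dz\le CV+C\delta^{p-sp}T.\tag{4.3}$$

∘ Step 3. *Lower bounds.* On the ball $|z+h|\le\mu|h|$, (4.1) gives
$$a-b\ge V\big(2-2\mu^\beta-(2+\mu)^\gamma\big).$$
As $\gamma<1$, we can fix $\mu<\frac12$ so that the bracket is positive. By (2.1), this ball contributes at least $c_0T$ to the integral in (4.3), where $c_0>0$ does not depend on $\delta$ or $\sigma$.

Since $\gamma(p-2)\le sp$, we have $\bar\omega(z)^{p-2}\le\delta^{-sp}(|z|/|h|)^{sp}$ for $|z|\ge\delta|h|$. By (2.1) and (4.2), the rest of the region $\delta|h|<|z|<\rho$ contributes at least
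$$-C\delta^{-sp}\,T\,d^{-1}\int_{|z|<\rho}|z|^{1-n}\,dz=-C\delta^{-sp}\sigma T .$$

Finally, let $K_\rho=K\mathbf 1_{\{|z|>\rho\}}$ and $H(x,t)=\int\Psi(t-\theta(y))K_\rho(x-y)\,dy$. The region $|z|>\rho$ contributes $H(\bar x,\theta(\bar x))-H(\bar y,\theta(\bar y))$. We have
$$\|K_\rho\|_{L^1}\le C\rho^{-sp},\qquad\|K_\rho(\cdot+h)-K_\rho\|_{L^1}\le C|h|\rho^{-1-sp}.$$
So this contribution is at most $C\rho^{-1-sp}V$ in absolute value.

∘ Step 4. *Conclusion.* Fix $\delta$, and then $\sigma$, so that the errors proportional to $T$ add up to at most $c_0T/2$. Then $T\le Cd^{-1-sp}V$. On the other hand $\omega(|h|)^{p-2}\ge|h|^{sp}$, so $T\ge V(M/\zeta(\bar x))^{p-2}$. Therefore
$$M^{p-2}\le Cd^{N(p-2)-1-sp}\le C.\qquad∎$$

*Proof of Theorem 1.1.* Fix a point of $\Omega$. After a translation, a dilation and a rotation of the target, we may assume that the point is the origin and that $u=e^{i\theta}$ in $B_2\Subset\Omega$, with $|\theta|\le\frac12$. Extend $\theta$ by zero, and let $g$ be a measurable phase of $u$ outside $B_2$. Now apply Lemma 3.2 and Theorem 4.1. ∎

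## 5. Sharpness of the exponent

In this section $n\ge2$ and $sp<p-2$. For $k\ge8$, let $R$ be the rotation of angle $\pi/k$ in the variables $(x_1,x_2)$. A function $\theta$ is *$k$-odd* if $\theta\circ R=-\theta$. Constants do not depend on $k$.

We fix an exponent $\gamma_0>\gamma_*$, so close to $\gamma_*$ that
$$0<\kappa:=\gamma_0(p-2)-sp<\min\{\alpha\gamma_0,\,1-\gamma_0\}.\tag{5.1}$$
We also define
$$\mathsf m(\theta)=\int_{\mathbb R^n}\Psi'(\theta(y))K(y)\,dy .$$
When $\theta(0)=0$, this is the mass of the linearized kernel at the origin.

### 5.1. The absorption inequality

**Lemma 5.1.** *If $\theta$ is $k$-odd, $r>0$ and $|x|\le r$, then*
$$\int_{\{\theta\le0\}\cap B_{8r/k}(x)}K(x-y)\,dy\ge c\,(k/r)^{sp}.$$

*Proof.* Let $Z=\{\theta\le0\}\cap B_{8r/k}(x)$. If $y\in B_{r/k}(x)$, then $|Ry-y|\le2\pi r/k$, so $y$ or $Ry$ belongs to $Z$. Hence $|Z|\ge\frac12|B_{r/k}|$, and the claim follows. ∎

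**Lemma 5.2 (Absorption).** *Let $\theta$ be $k$-odd, with $|\theta|\le1$ and $|\theta(y)|\le A|y|^{\gamma_0}$ in $\mathbb R^n$. Suppose that $t:=\theta(x_0)=Ar^{\gamma_0}>0$, where $r=|x_0|$, and that $\theta$ is $C^{\gamma_*}$ near $x_0$. Then*
$$\mathcal L\theta(x_0)\ge\mathsf m(\theta)\,t+(ck^{sp}-C)\,A^{p-1}r^{\gamma_0+\kappa}.$$

*Proof.* Put $T=t^{p-1}r^{-sp}=A^{p-1}r^{\gamma_0+\kappa}$.

∘ Step 1. *The region $|y|<2r$.* We have $\theta(y)\le t(1+|y-x_0|/r)$, and hence
$$\Psi(t-\theta(y))\ge-C\big(t|y-x_0|/r\big)^{p-1}.$$
Where $\theta(y)\le0$ we have instead $\Psi(t-\theta(y))\ge ct^{p-1}$. Since $p-1>sp$ and $B_{8r/k}(x_0)\subset B_{2r}$, Lemma 5.1 shows that this region contributes at least $(ck^{sp}-C)T$.

∘ Step 2. *The region $|y|>2r$.* Here $t+|\theta(y)|\le2A|y|^{\gamma_0}$. Replacing $K(x_0-y)$ by $K(y)$ produces an error bounded by
$$CA^{p-1}r\int_{|y|>2r}|y|^{\gamma_0+\kappa-1-n}\,dy\le CT,$$
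because $\gamma_0+\kappa<1$. The change of variables $y\mapsto Ry$ and the oddness of $\Psi$ give
$$\int_{|y|>2r}\Psi(t-\theta(y))K(y)\,dy=\int_{|y|>2r}\frac12\int_{-t}^t\Psi'(\theta(y)+\tau)\,d\tau\,K(y)\,dy .$$
By (2.2), the right-hand side differs from $t\int_{|y|>2r}\Psi'(\theta)K$ by at most
$$Ct^{1+\alpha}A^{p-2-\alpha}\int_{|y|>2r}|y|^{\kappa-\alpha\gamma_0-n}\,dy\le CT,$$
because $\kappa<\alpha\gamma_0$. Finally, since $\kappa>0$,
$$t\int_{|y|<2r}\Psi'(\theta)K\le CtA^{p-2}r^\kappa=CT .$$
Adding the two regions proves the lemma. ∎

### 5.2. Minimizers in the symmetry class

Let $B$ be a ball centred at the origin. Let $f(x,t)$ be bounded and Lipschitz on $B\times\mathbb R$, with $f_t$ continuous and $f(Rx,-t)=-f(x,t)$. Consider
$$\mathcal J(\theta)=\frac12\iint\Big(\int_0^{D\theta}\Psi\Big)K\,dx\,dy-\int_B\int_0^{\theta(x)}f(x,t)\,dt\,dx$$
on the space $X$ of functions in $W^{s,p}(\mathbb R^n)$ which vanish outside $B$. By the direct method, $\mathcal J$ has a minimizer $\theta$ among the $k$-odd functions of $X$.

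The functional is invariant under $\theta\mapsto-\theta\circ R$. Hence $\mathcal J'(\theta)$ takes the same value at any $\xi\in X$ and at the $k$-odd function $\frac1{2k}\sum_{l=0}^{2k-1}(-1)^l\xi\circ R^l$. So $\theta$ satisfies the weak form of (E) for all $\xi\in X$. Moreover, the second variation gives
$$\frac12\iint\Psi'(D\theta)(D\xi)^2K\ge\int f_t(x,\theta)\,\xi^2\qquad\text{for all $k$-odd }\xi\in C_c^\infty(B).\tag{5.2}$$

**Lemma 5.3 (Mass at the origin).** *Let $\theta$ be bounded and $k$-odd, and assume* (5.2). *If $\theta$ is $C^{0,\gamma}$ near the origin for some $\gamma>\gamma_*$, then $\mathsf m(\theta)\ge f_t(0,0)$.*

*Proof.* Near the origin, the kernel $a(x,y)=\Psi'(D\theta)K$ is bounded by $C|x-y|^{\kappa'-n}$, where $\kappa'=\gamma(p-2)-sp>0$. Therefore $m(x)=\int a(x,y)\,dy$ is continuous near $0$. Since $\theta(0)=0$, we have $m(0)=\mathsf m(\theta)$.

Take a nonzero $k$-odd $\xi\in C_c^\infty(B_r)$, for instance $\mathrm{Re}(x_1+ix_2)^k$ times a radial cut-off. The left-hand side of (5.2) equals
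$$\int m\,\xi^2-\iint a(x,y)\xi(x)\xi(y)\le\int(m+Cr^{\kappa'})\,\xi^2 .$$
Divide by $\int\xi^2$ and let $r\to0$. ∎

### 5.3. Proof of Theorem 1.2

Take $\Psi=\Psi_\circ$, and choose $\gamma_0<\gamma$ in (5.1).

∘ Step 1. *The exterior datum.* We use a $k$-odd function $g\in C_c^\infty(B_3\setminus\overline B_2)$ such that $|g|=\pi$ on $B_3\setminus B_2$, except on a set of small measure. It is obtained by smoothing $\pi\,\mathrm{sign}\big(\mathrm{Re}(x_1+ix_2)^k\big)$ and multiplying by a cut-off invariant under $R$.

Let $f$ be given by (3.1). Then $f(Rx,-t)=-f(x,t)$, and in particular $f(0,0)=0$. Since $\Phi''(0)=0$ and $\Phi''(\pm\pi)=-2^{p-2}$, we can arrange that
$$\lambda:=f_t(0,0)=-\int_{B_3\setminus B_2}\Phi''(g)K\,dy\ \ge\ \lambda_0:=2^{p-3}\int_{B_3\setminus B_2}K\,dy .$$
As $\Phi''$ is $\alpha$-Hölder continuous, we also have
$$|f|\le C,\qquad|f(x,t)-\lambda t|\le C(|x|+|t|^{1+\alpha})\qquad\text{on }B_1\times\mathbb R.\tag{5.3}$$

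∘ Step 2. *The solution is small.* Let $\theta$ be the minimizer of Section 5.2 with $B=B_1$. Test the equation with $\xi=(\theta-M)_+$, where $M>0$. The integrand $\Psi(D\theta)D\xi$ is nonnegative. Keep only the pairs where $\theta>M$ at one point and $\theta\le0$ at the other. Lemma 5.1 with $r=1$ gives
$$cM^{p-1}k^{sp}\int\xi\le C\int\xi .$$
Hence $\xi=0$ once $M^{p-1}>Ck^{-sp}$. By symmetry,
$$\|\theta\|_\infty\le Ck^{-sp/(p-1)}.\tag{5.4}$$
For large $k$ this is at most $\frac12$. By Lemma 3.2, $u=e^{i(\theta+g)}$ is $W^{s,p}$-harmonic in $B_1$. By Theorem 1.1 or, directly, by Theorem 4.1 applied on smaller balls, it belongs to $C^{\gamma_*}_{\rm loc}(B_1)$. This proves (a) and (b).

∘ Step 3. *The solution is singular.* Suppose that $\theta$ is $C^{0,\gamma}$ near the origin. Lemma 5.3 gives $\mathsf m(\theta)\ge\lambda$. Also, $A=\sup|\theta(x)|/|x|^{\gamma_0}$ is finite. We claim that for large $k$
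$$A\le Ck^{-sp/(p-1)}.\tag{5.5}$$
If $A\le4\|\theta\|_\infty$, this is (5.4). Otherwise, since $\gamma_0<\gamma$, the supremum is attained at a point $x_0$ with $0<r=|x_0|<\frac14$. Replacing $x_0$ by $Rx_0$ if necessary, we have $t=\theta(x_0)>0$. The equation at $x_0$, Lemma 5.2 and (5.3) give
$$\lambda t+(ck^{sp}-C)A^{p-1}r^{\gamma_0+\kappa}\le\lambda t+C\big(r+A^{1+\alpha}r^{\gamma_0+\alpha\gamma_0}\big).$$
By (5.1), the last term is at most $C(1+A^{1+\alpha})r^{\gamma_0+\kappa}$. Since $1+\alpha\le p-1$, we obtain $(ck^{sp}-C)A^{p-1}\le C$. This proves (5.5).

As $\theta$ vanishes outside $B_1$,
$$\lambda_0\le\mathsf m(\theta)\le CA^{p-2}\int_{B_1}|y|^{\kappa-n}\,dy\le Ck^{-sp(p-2)/(p-1)} .$$
This is false for large $k$, which proves (c). ∎

## 6. Singular minimizers

We prove Theorem 1.3. Set
$$\gamma=\frac1q,\qquad j=\frac{q+1}2,\qquad\nu=\gamma(p-1)-sp-1>0 .$$
The hypothesis implies $p>q+1$, $p-3-sp>0$ and $\gamma>s$. In particular $\Phi\in C^{q+1}$, and $|\Phi^{(l)}(t)|\le C|t|^{p-l}$ for $|t|\le1$ and $l\le q+1$.

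The map will depend only on $x_1$. Integrating $K$ in the other variables gives $c_nK_1$, where $K_1(z)=|z|^{-1-sp}$ and $c_n>0$. So in Steps 1–3 we work on the line.

∘ Step 1. *A family of exterior data.* For $\mathbf a=(a_1,\dots,a_{j-1})$, let
$$W_{\mathbf a}(t)=c_0(1-\cos t)^j+\sum_{l=1}^{j-1}a_l(1-\cos t)^l .$$
The Fourier coefficients of $\Phi$ are
$$\frac1{2\pi}\int_{-\pi}^\pi\Phi(t)\cos(lt)\,dt=\frac{(-1)^l\,\Gamma(p+1)}{p\,\Gamma(\frac p2+l+1)\Gamma(\frac p2-l+1)},$$
and they are not zero for $l\le j<p/2$. Hence there is an even trigonometric polynomial $\varpi$ with mean zero, depending linearly on $(c_0,\mathbf a)$, such that
$$\frac1{\pi sp}\int_{-\pi}^\pi\Phi(t-\tau)(1+\varpi(\tau))\,d\tau=W_{\mathbf a}(t)+\text{const}.$$
Fix $c_0>0$ so small that $|\varpi|\le\frac12$ for all small $\mathbf a$. Define an odd function $g=g_{\mathbf a}$ on $\{|y|>1\}$ by
$$\frac1\pi\int_0^{g(y)}(1+\varpi)\,d\tau=1-y^{-sp},\qquad y>1 .$$
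Then $0<g<\pi$ for $y>1$, and $g$ maps the measure $K_1(y)\,dy$ to $\frac{1+\varpi}{\pi sp}\,d\tau$. For $|x|\le\frac12$ put
$$F(x,t)=\int_{|y|>1}\Phi(t-g(y))K_1(x-y)\,dy,\qquad G=F_t .$$
By construction $F(0,\cdot)=W_{\mathbf a}+\text{const}$ and $G(-x,-t)=-G(x,t)$. The derivatives $F_x$, $G_x$, $G_t$, $G_{xx}$ and $G_{xt}$ are bounded uniformly in $\mathbf a$. Moreover
$$G_x(0,0)=-2(1+sp)\int_1^\infty\Phi'(g(y))\,y^{-2-sp}\,dy\longrightarrow-b<0\qquad\text{as }\mathbf a\to0 .$$
Let $c_1>0$ be defined by $W_0'(t)=c_1t^q+O(t^{q+2})$.

∘ Step 2. *The operator on cusps.* For small $\varepsilon>0$, let $\mathcal K$ be the set of odd Lipschitz functions $w$ on $[-\varepsilon,\varepsilon]$ with
$$\frac b{2c_1}\le w'\le\frac{2b}{c_1}.$$
Given $w\in\mathcal K$, let $\theta=w^{1/q}$ (the real root), extended to $\mathbb R$ by the constants $\theta(\pm\varepsilon)$. With $\Theta(y)=\min\{|y|,\varepsilon\}^\gamma$,
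$$c\,\Theta\le|\theta|\le C\Theta,\qquad0\le\theta'(y)\le C|y|^{\gamma-1}\mathbf 1_{\{|y|<\varepsilon\}} .$$
Below, $o(1)$ denotes a quantity which tends to $0$ with $\varepsilon$, uniformly in $w$ and $x$. For $r=|x|\le\varepsilon$, define
$$N(x)=\int_{-1}^1\Phi'(\theta(x)-\theta(y))K_1(x-y)\,dy,\qquad m(x)=\int_{-1}^1\Phi''(\theta(x)-\theta(y))K_1(x-y)\,dy .$$

For $|y|\le2r$ we have $|\theta(x)-\theta(y)|\le Cr^{\gamma-1}|x-y|$. Since $p-3-sp>0$, it follows that
$$\Phi''(\theta(x)-\theta(y))K_1(x-y)\le\begin{cases}Cr^{\nu-\gamma}&\text{if }|y|\le2r,\\ C\,\Theta(y)^{p-2}|y|^{-1-sp}&\text{if }|y|>2r.\end{cases}\tag{6.1}$$
Thus $m$ is bounded, and
$$\int\Phi''(\theta(x)-\theta(y))\,\theta'(y)K_1(x-y)\,dy\le C\varepsilon^\nu .$$
Write $N$ as an integral in $z=y-x$ and differentiate; Fubini's theorem justifies this by the bounds above. The endpoints contribute $O(\varepsilon^{\gamma(p-1)})$. So $N$ is absolutely continuous, and
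$$N'(x)=m(x)\theta'(x)+o(1)\qquad\text{a.e.}\tag{6.2}$$

Next, for $0\le i\le q-2$, set
$$m_i=\int_{-1}^1\Phi^{(i+2)}(-\theta(y))K_1(y)\,dy,\qquad P(t)=\sum_{i=0}^{q-2}\frac{m_i}{i!}\,t^i .$$
Then $|m_i|\le C\varepsilon^{\nu+\gamma(q-1-i)}$, and $m_i=0$ for odd $i$. We claim that
$$|m(x)-P(\theta(x))|\le C\varepsilon^\nu r^{1-\gamma}.\tag{6.3}$$

The region $|y|\le2r$ contributes at most $Cr^{\nu+1-\gamma}$ to each of the two terms. For $m$ this follows from (6.1), and for $P$ from the bounds on $\Phi^{(i+2)}$.

In the region $|y|>2r$, replacing $K_1(x-y)$ by $K_1(y)$ costs at most
$$C\int_{|y|>2r}\Theta^{p-2}\Big(\frac r{|y|}\Big)^{1-\gamma}|y|^{-1-sp}\,dy\le C\varepsilon^\nu r^{1-\gamma}.$$
We then expand $\Phi''(\theta(x)-\theta(y))$ around $-\theta(y)$ up to order $q-2$. The remainder contributes at most
$$C|\theta(x)|^{q-1}\int_{-1}^1\Theta^{p-1-q}K_1\,dy\le C\varepsilon^\nu r^{1-\gamma}.$$
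This proves (6.3).

∘ Step 3. *The fixed point.* Choose $\mathbf a=\mathbf a(w)$ so that the Taylor coefficients of $W_{\mathbf a}''+P$ of orders $0,2,\dots,q-3$ vanish. This is a triangular linear system, in which $a_l$ is a fixed linear combination of $m_0,\dots,m_{2l-2}$. Hence
$$|a_l|\le C\varepsilon^{\nu+\gamma(q+1-2l)},\tag{6.4}$$
and
$$W_{\mathbf a}''(t)+P(t)=(qc_1+o(1))\,t^{q-1}\qquad\text{for }|t|\le C\varepsilon^\gamma .$$
Let $S(x)=N(x)+G(x,\theta(x))$, which is an odd function. We have $G_t(x,\theta)=W''_{\mathbf a}(\theta)+O(r)$ and $q\theta^{q-1}\theta'=w'$. So (6.2) and (6.3) give
$$S'=\big(m+G_t(x,\theta)\big)\theta'+G_x(x,\theta)+o(1)=c_1w'-b+o(1).$$
Therefore $w-S/c_1$ is odd, with derivative $b/c_1+o(1)$. It belongs to $\mathcal K$ when $\varepsilon$ is small.

The set $\mathcal K$ is convex and compact in the uniform norm. The map $w\mapsto w-S/c_1$ is continuous: dominated convergence gives pointwise convergence, and the images are uniformly Lipschitz. Schauder's theorem yields $w\in\mathcal K$ with
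$$S\equiv0\quad\text{on }[-\varepsilon,\varepsilon].\tag{6.5}$$
Let $\Sigma=\{x\in\mathbb R^n:|x_1|\le1\}$. Define $u(x)=e^{i\theta(x_1)}$ in $\Sigma$ and $u(x)=e^{ig(x_1)}$ outside $\Sigma$. Near the origin, $|u(x)-u(0)|$ is comparable to $|x_1|^{1/q}$. It remains to prove minimality in a small ball.

∘ Step 4. *Minimizers have a small phase.* Put $\delta=\theta(\varepsilon)$, which is comparable to $\varepsilon^\gamma$. By (6.4), $W_{\mathbf a}'(t)\ge ct^q$ for $\delta\le t\le\pi/2$. Let $\varrho=c'\varepsilon$ with $c'\in(0,1)$ small. Then
$$G(x_1,t)\ge c\,\varepsilon\qquad\text{for }|x_1|\le\varrho,\ \ \delta\le t\le\pi/2,\tag{6.6}$$
and the opposite inequality holds for $-\pi/2\le t\le-\delta$. Also $F=W_0+\text{const}+o(1)$ for $|x_1|\le\varrho$. Hence
$$F(x_1,t)>F(x_1,t')\qquad\text{whenever }\pi/2\le|t|\le\pi,\ \ |t'|\le\delta .\tag{6.7}$$

Since $\gamma>s$, the energy $\mathcal E(u;B_\varrho)$ is finite. By the direct method, there is a minimizer $v$ of $\mathcal E(\cdot\,;B_\varrho)$ with $v=u$ outside $B_\varrho$. Its energy is the sum of the interactions within $\Sigma\times\Sigma$ and of the term $c_n\int_{B_\varrho}F(x_1,\arg v)\,dx$.

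Let $\Pi$ be the map which reflects the left half of $\mathbb S^1$ onto the right half and then truncates the phase at $\pm\delta$. It is $1$-Lipschitz for the Euclidean distance, and $\Pi u=u$ in $\Sigma$. So replacing $v$ by $\Pi v$ in $B_\varrho$ does not increase the interactions within $\Sigma\times\Sigma$. By (6.6) and (6.7), it strictly decreases $F$ wherever $\Pi v\ne v$.

Thus every minimizer has the form $v=e^{i\vartheta}$ in $\Sigma$, with $|\vartheta|\le\delta$. It satisfies
$$\frac12\iint_{\Sigma\times\Sigma}\Phi'(D\vartheta)D\xi\,K+c_n\int G(x_1,\vartheta)\,\xi=0\tag{6.8}$$
for all bounded $\xi\in W^{s,p}(\mathbb R^n)$ vanishing outside $B_\varrho$.

∘ Step 5. *Sliding.* For $\tau>0$, let $\theta_\tau(x)=\theta(x_1+\tau)$. With $\theta_\tau$ in place of $\vartheta$, the left-hand side of (6.8) equals $c_n\int S_\tau\xi$, where
$$S_\tau(x_1)=\int_{-1}^1\Phi'\big(\theta(x_1+\tau)-\theta(y+\tau)\big)K_1(x_1-y)\,dy+G\big(x_1,\theta(x_1+\tau)\big).$$
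We claim that $S_\tau\ge c\min\{\tau,\varepsilon\}$ for $|x_1|\le\varrho$.

- If $x_1+\tau\le\varepsilon$, the integral equals $N(x_1+\tau)+O(\delta^{p-1}\tau)$. Moreover $G_x\le-b/2$ near $(0,0)$. So (6.5) gives $S_\tau\ge b\tau/4$.
- If $x_1+\tau>\varepsilon$, then $\theta(x_1+\tau)=\delta=\max\theta$. The integral is nonnegative, and (6.6) applies.

Let $\tau^*\in[0,2\varepsilon]$ be the least $\tau\ge0$ such that $\vartheta\le\theta_\tau$ a.e. in $B_\varrho$. Suppose that $\tau^*>0$, and take $0<\tau<\tau^*$. The function $\xi=(\vartheta-\theta_\tau)_+\mathbf 1_\Sigma$ vanishes outside $B_\varrho$, and $\xi\le C(\tau^*-\tau)^\gamma$.

Subtract the identity for $\theta_\tau$ from (6.8). Since $\Phi'$ is increasing on $[-1,1]$,
$$0\ge\int\big(S_\tau+G(x_1,\vartheta)-G(x_1,\theta_\tau)\big)\xi\ge\big(c\min\{\tau,\varepsilon\}-C(\tau^*-\tau)^\gamma\big)\int\xi .$$
For $\tau$ close to $\tau^*$ this forces $\xi=0$, contradicting the definition of $\tau^*$. Hence $\vartheta(x)\le\theta(x_1)$.

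The same argument applied to $-\vartheta(-x)$ gives the reverse inequality. So $v=u$, and $u$ is the unique minimizer in $B_\varrho$. The dilation $x\mapsto\varrho x$ completes the proof. ∎

## 7. Some consequences

### 7.1. The Allen–Cahn equation

*Proof of Theorem 1.4.* Take $\Psi(t)=|t|^{p-2}t$. The regularity statement is Theorem 4.1, applied in every ball of radius one.

For the example, extend $f(t)=t-t^3$ from $[-1,1]$ to a bounded, odd, Lipschitz and $C^1$ function with $f\le0$ on $[1,\infty)$. Let $\theta_\ell$ be the $k$-odd minimizer of Section 5.2 in the ball $B_\ell$. Testing with $(\theta_\ell-1)_+$ and using the symmetry, we get $|\theta_\ell|\le1$.

By Theorem 4.1, the $\theta_\ell$ are bounded in $C^{\gamma_*}(B_{\ell-1})$, uniformly in $\ell$. A subsequence converges locally uniformly to a $k$-odd function $\theta\in C^{\gamma_*}(\mathbb R^n)$. The pointwise equation and (5.2) pass to the limit by dominated convergence.

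Suppose that $\theta$ is $C^{0,\gamma}$ near the origin, and choose $\gamma_0<\gamma$ in (5.1). Lemma 5.3 gives $\mathsf m(\theta)\ge1$, so $\theta\not\equiv0$. The quotient $|\theta(x)|/|x|^{\gamma_0}$ tends to zero both at the origin and at infinity. Hence it attains its maximum $A>0$ at some $x_0\ne0$, and we may assume that $t=\theta(x_0)>0$. For large $k$, Lemma 5.2 gives
$$t-t^3=(-\Delta_p)^s\theta(x_0)>t,$$
which is impossible. ∎

### 7.2. The range $sp>p-2$

The threshold $sp=p-2$ in Theorem 1.2 is optimal for the circle. To see this we use the following theorem of Biswas and Sen [3]. If $p>2$, $sp>p-2$ and $F\in C^\beta$ with $\beta\in(0,1)$ and $sp+\beta>p-1$, then bounded continuous viscosity solutions of $(-\Delta_p)^s\theta=F$ are locally Lipschitz. For continuous $F$, bounded continuous weak solutions are viscosity solutions [17].

**Corollary 7.1.** *If $sp>p-2$, the maps of Theorem 1.1 are locally Lipschitz.*

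*Proof.* Let $\theta$ be the phase in the proof of Theorem 1.1. Since $\gamma_*>1$, it belongs to $C^\beta_{\rm loc}(B_1)$ for every $\beta<1$. Choose $\beta>\max\{s,\,p-1-sp\}$.

Write $\Psi_\circ(t)=|t|^{p-2}t+Q(t)$, where $Q(0)=0$ and $|Q'(t)|\le C|t|^p$. Then $(-\Delta_p)^s\theta=F$, with
$$F(x)=f(x,\theta(x))-\int Q(\theta(x)-\theta(x+z))K(z)\,dz .$$
For small $z$, the integrand changes by at most $C|x-x'|^\beta|z|^{\beta p}K(z)$ when $x$ is replaced by $x'$. This is integrable because $\beta>s$. The remaining terms are Lipschitz functions of $(x,\theta(x))$. Hence $F\in C^\beta_{\rm loc}(B_1)$, and the theorem quoted above applies. ∎
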